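\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}

\title[Nonbases of maximum size and arbitrary order]{On nonbases of maximum size and arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonbasis of order $h$ in a finite abelian group $G$ is a nonempty subset $A$ with $hA \neq G$. Bajnok and Pach asked which values $|hA|$ takes when $A$ is a nonbasis of maximum size, and found them for $h=2$ and $h=3$. We answer their question for every $G$ and all remaining $h$. Moreover, for every $G$ and every $h \geq 3$, we list all nonbases of maximum size.
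\end{abstract}

\maketitle

2020 AMS MSC: Primary: 11B13; Secondary: 11P70, 11B75, 20K01.

Key words: Abelian group, sumset, nonbasis, critical number, inverse problem.

\section{Introduction}

Throughout, $G$ is an additively written abelian group of finite order $n \geq 2$ and exponent $\kappa$. For a nonempty $A \subseteq G$, the {\em $h$-fold sumset} $hA$ consists of all sums of $h$ elements of $A$, with repetition allowed. The set $A$ is {\em $h$-incomplete}, or a {\em nonbasis of order $h$}, if $hA \neq G$. We call an $h$-incomplete subset of maximum size {\em extremal}. The size of the extremal sets, which is one less than the {\em $h$-critical number} $\chi(G,h)$, was found by Bajnok \cite{Baj}.

Bajnok and Pach \cite{BP} (see also \cite[Section 5]{Walk}) posed the problem of finding
$$S(G,h)=\{|hA| \; : \; A \subset G, \; |A|=\chi(G,h)-1, \; hA \neq G\},$$
and solved it for $h=2$ and $h=3$. Here we solve it for all $h \geq 3$, so that $S(G,h)$ is now known in every case.

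Given $h \geq 3$, we distinguish three classes of groups. We say that $G$ is of {\em class I} if some prime divisor of $n$ is congruent to neither $0$ nor $1$ mod $h$; of {\em class II} if there is no such prime and $h$ divides $n$, which forces $h$ to be prime; and of {\em class III} if all divisors of $n$ are congruent to $1$ mod $h$. For prime $h$, we write $\nu_h(t)$ for the exponent of $h$ in the factorization of $t$.

\begin{theorem} \label{sizes}
Let $h \geq 3$, and let $G$ be an abelian group of order $n$ and exponent $\kappa$.
\begin{enumerate}
\item Suppose that $G$ is of class I. Let $p$ be the (unique) prime divisor of $n$ that maximizes $\lceil (p-1)/h \rceil /p$, and let $r$ be the remainder of $p$ mod $h$. Then the extremal sets have size $\lceil (p-1)/h \rceil \cdot n/p$, and
$$S(G,h)=\{n-(r-1)n/p\}.$$
\item Suppose that $G$ is of class II. Then the extremal sets have size $n/h$, and
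\begin{align*}
S(G,h) = {} & \{n-n/d \; : \; d|n, \; h|d, \; d \neq h\} \\
& \cup \{n-(h-1)n/d \; : \; d|n, \; 1 \leq \nu_h(d) \leq \nu_h(\kappa)\}.
\end{align*}
\item Suppose that $G$ is of class III. Then the extremal sets have size $(n-1)/h$. If $\kappa$ equals $h+1$ or $2h+1$, then $S(G,h)=\{n-h\}$; otherwise $S(G,h)=\{n-h,n-1\}$.
\end{enumerate}
\end{theorem}

In contrast to the case $h=3$, the prime in part (1) need not be the smallest eligible one: for $h=5$ and $n=19 \cdot 23$ it is $23$. The exceptional groups in part (3) are elementary abelian.

We derive Theorem \ref{sizes} from a description of the extremal sets themselves. Below, $[a,b]$ denotes the interval $\{a,a+1,\dots,b\}$ in $\Z$ or its image in $\Z_d=\Z/d\Z$, and a cyclic group may be identified with $\Z_d$ by any isomorphism.

\begin{definition*}
A {\em core} in a finite abelian group $K$ is any of the following sets:
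\begin{itemize}
\item[(C1)] $[0,k-1]$, where $K=\Z_{hk}$ or $K=\Z_{hk+1}$, and $k \geq 1$;
\item[(C2)] $\{0\} \cup \big( (\{y,2y,\dots,qy\}+L) \setminus \{y\} \big)$, where $|K|>h$ and $L$ is a subgroup for which $K/L$ is cyclic of order $hq$ with generator $y+L$;
\item[(C3)] $[0,k] \setminus \{1\}$, where $K=\Z_{hk+1}$ and $k \geq 3$;
\item[(C4)] $[0,k+1] \setminus \{1,k\}$ or $[0,k+1] \setminus \{1,3\}$, where $h=3$, $K=\Z_{3k+1}$, and $k \geq 4$;
\item[(C5)] $\{0,1,4\}$, where $h=4$ and $K=\Z_{13}$.
\end{itemize}
If $B \subseteq K < K'$, and $K'/K$ is cyclic of order $hq+1$ with generator $y+K$, then
$$B \cup (\{y,2y,\dots,qy\}+K)$$
is an {\em extension} of $B$ to $K'$. A {\em tower} in a group is a set obtained from a core in a subgroup by zero or more successive extensions, ending in the whole group.
\end{definition*}

\begin{theorem} \label{structure}
Let $h \geq 3$. The extremal subsets of $G$ are exactly the following.
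\begin{enumerate}
\item In class I: the preimages of arithmetic progressions of size $\lceil (p-1)/h \rceil$ under homomorphisms of $G$ onto $\Z_p$, with $p$ as in Theorem \ref{sizes}.
\item In class II: the translates of preimages of towers in those quotients of $G$ whose order is divisible by $h$.
\item In class III: the translates of towers in $G$.
\end{enumerate}
\end{theorem}

Let us compare these results with earlier work. For $h=3$, Bajnok and Pach \cite{BP} described the extremal subsets of $\Z_7^s$, and their constructions by lexicographic initial segments are the model for our towers. Extensions go back to Kemperman's theory of critical pairs \cite{Kem}. The closest general result is the inverse theorem of Grynkiewicz \cite[Theorem 1.1]{Gry}, which describes the sets $A$ for which $hA$ is aperiodic and $|hA|<h|A|+h-3$. Extensions and the shapes (C1)--(C3) appear there, and that theorem offers another route to much of Theorem \ref{structure}. It does not reach the case of $h=3$ and $|3A|=3|A|=n-1$, where the cores (C4) occur and $|2A|$ can be $2|A|+1$; sumsets of this size were studied in groups of prime order in \cite{HSZp}. The analogous classification of sumfree sets of maximum size was completed by Balasubramanian, Prakash, and Ramana \cite{BPR}, and the first set in (C4) is a translate of a familiar sumfree set.

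Our proof treats all $h \geq 3$ together and does not rely on \cite{Gry} or \cite{Kem}. Its two tools are Kneser's Theorem and an isoperimetric theorem of Hamidoune, Serra, and Z\'emor, both stated in Section 2. Section 3 deals with class I. For the other two classes, we reduce the problem to cyclic groups in Section 4, solve it there in Section 5, and assemble the proofs in Section 6.

\section{Preliminaries}

From now on $h \geq 3$ is fixed. A set is {\em aperiodic} if its stabilizer is trivial. We write $c \cdot A=\{ca : a \in A\}$ and
$$\lambda_A(g)=|(A+g) \setminus A|.$$
At most $\lambda_A(g)$ cosets of $\langle g \rangle$ meet $A$ without being contained in it. If $A$ is a proper subset of $\Z_n$, then $\lambda_A(1)$ is the number of maximal intervals in $A$.

\begin{theorem}[Kneser's Theorem; \cite{Kne, Nat}]
Let $A_1,\dots,A_j$ be nonempty subsets of $G$ whose sum has stabilizer $H$. Then
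$$|A_1+\cdots+A_j| \geq |A_1|+\cdots+|A_j|-(j-1)|H|.$$
\end{theorem}

The next statement is contained in the main theorem on $2$-atoms in \cite{HSZ}.

\begin{theorem}[Hamidoune, Serra, and Z\'emor; \cite{HSZ}] \label{atoms}
Let $Y$ be a generating subset of $G$ with $0 \in Y$ and $|Y| \geq 3$. Suppose that there are sets $X \subseteq G$ with $|X| \geq 2$ and $|X+Y| \leq n-2$, and let $\mu_0$ be the minimum of $|X+Y|-|X|-|Y|$ over these sets. If $-1 \leq \mu_0 \leq 4$ and $|Y|<n-\binom{\mu_0+4}{2}$, then the minimum is attained by a set of size $2$ or by a subgroup.
\end{theorem}

We apply it in the following form.

\begin{corollary} \label{direction}
Let $\mu \in \{-1,0,1\}$, and let $Y \subseteq G$ with $|Y| \geq 2$. Suppose that
\begin{itemize}
\item[(i)] some $X \subseteq G$ with $|X| \geq 2$ satisfies $|X+Y| \leq \min\{n-2, \, |X|+|Y|+\mu\}$;
\item[(ii)] $|Y+H|>|Y|+|H|+\mu$ for every nontrivial proper subgroup $H$; and
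\item[(iii)] $|Y| \leq \mu+3$ or $n-|Y|>\binom{\mu+4}{2}$.
\end{itemize}
Then $\lambda_Y(g) \leq \mu+2$ for some $g \neq 0$.
\end{corollary}

\begin{proof}
If $|Y| \leq \mu+3$, any nonzero $g \in Y-Y$ will do. Otherwise $|Y| \geq 3$. We translate $Y$ to contain $0$, after which it generates $G$ by (ii). By (i), we have $\mu_0 \leq \mu$.

Suppose that $X+Y \neq G$ and $|X+Y| \leq |X|+|Y|-2$ for some nonempty $X$. By Kneser's Theorem, the stabilizer $H$ of $X+Y$ is nontrivial, and $|X+Y| \geq |X|+|Y+H|-|H|$. This contradicts (ii), so $\mu_0 \geq -1$, and Theorem \ref{atoms} applies. By (ii), no subgroup attains the minimum. Hence some set $\{0,g\}$ does, and $\lambda_Y(g)=\mu_0+2$.
\end{proof}

The following lemma is a slight variant of \cite[Lemma 2.2]{BP}.

\begin{lemma} \label{period}
Let $A$ be an extremal subset of $G$.
\begin{enumerate}
\item If $hA \subseteq T \subsetneq G$, then $A$ is a union of cosets of the stabilizer of $T$.
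\item If the stabilizer $H$ of $hA$ has index $d$, then $A$ is the preimage of an extremal subset $B$ of $G/H$. Moreover, $hB$ is aperiodic, $|hA|=|hB| \cdot n/d$, and $|B| \leq \lceil (d-1)/h \rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is the stabilizer of $T$, then $h(A+L) \subseteq T$, so $A+L=A$ by maximality. For (2), take $T=hA$. The image $B$ of $A$ is extremal because preimages of $h$-incomplete sets are $h$-incomplete. The set $hB$ is aperiodic by the choice of $H$, so Kneser's Theorem gives $h|B|-h+1 \leq d-1$.
\end{proof}

Next, we compute the sumsets of towers.

\begin{lemma} \label{towers}
Let $B$ be a tower in a group of odd order $d$. Then $|B|=\lfloor d/h \rfloor$. If its core is of the form {\em (C1)}, then $hB$ misses exactly $h-1$ elements when $h|d$, and exactly $h$ elements otherwise. For all other cores, $hB$ misses exactly one element.
\end{lemma}

\begin{proof}
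If $C'$ is an extension to $K'$ of a nonempty $C \subseteq K$, then
\begin{equation} \label{ext}
hC'=hC \cup (K' \setminus K) \quad \mbox{and} \quad |K'|-h|C'|=|K|-h|C|.
\end{equation}
It thus suffices to consider cores, and (C1) is clear. In the integers, the $h$-fold sumset of (C3) is $[0,hk] \setminus \{1\}$; those of (C4) are $[0,3k+3] \setminus \{1,3k+2\}$ and $[0,3k+3] \setminus \{1,3\}$; and that of (C5) is $[0,10] \cup \{12,13,16\}$. The only residues missed are $1$, $1$, $3$, and $11$, respectively.

Let $C$ be as in (C2), so $|C|=q|L|$. If $L$ is trivial, then $q \geq 3$, and we compute as for (C3). Otherwise $|L| \geq 3$, so $C$ contains more than half of each of the cosets $y+L, \dots, qy+L$. Then $j(C \setminus \{0\})=\{jy,(j+1)y,\dots,jqy\}+L$ for $2 \leq j \leq h$, and therefore $hC=K \setminus \{y\}$.
\end{proof}

Finally, we record some facts about classes II and III that we will use without further reference; the value of the maximum is a case of the formula in \cite{Baj}.

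\begin{proposition} \label{max}
Suppose that $G$ is of class II or III. Then $n$ is odd, its prime divisors are at least $h$, and all nontrivial subgroups and quotients of $G$ are again of class II or III. The extremal subsets of $G$ have size $\lfloor n/h \rfloor$.
\end{proposition}

\begin{proof}
Only the last claim needs proof. Every divisor $d$ of $n$ is congruent to $0$ or $1$ mod $h$, so $\lceil (d-1)/h \rceil \leq d/h$, and Lemma \ref{period} gives the upper bound. In class II it is attained by a subgroup of index $h$. In class III, take a core (C1) in a subgroup of prime order, and extend it along a composition series of $G$.
\end{proof}

\section{Groups of class I}

In this section we prove part (1) of Theorems \ref{sizes} and \ref{structure}. For $d \geq 2$, let $f(d)=\lceil (d-1)/h \rceil/d$. If the remainder $r$ of $d$ mod $h$ is $0$ or $1$, then $f(d) \leq 1/h$; otherwise
$$f(d)=\frac{1}{h}+\frac{h-r}{hd}.$$

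\begin{lemma} \label{prime}
If $d$ is composite and $f(d)>1/h$, then $f(\ell)>f(d)$ for some prime divisor $\ell$ of $d$.
\end{lemma}

\begin{proof}
Suppose first that the smallest prime divisor $\ell$ of $d$ is less than $h$. Writing $d=\ell a$, we have $a \geq \ell$, so $d-1 \leq (a-1)(\ell+1) \leq (a-1)h$. Thus $f(d) \leq (a-1)/d<1/\ell=f(\ell)$.

Otherwise, choose a prime divisor $\ell$ of $d$ that is congruent to neither $0$ nor $1$ mod $h$. Then $d \geq h\ell$, and
$$f(d)-\frac1h \leq \frac{h-2}{hd}<\frac{1}{h\ell} \leq f(\ell)-\frac1h,$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorems \ref{sizes} and \ref{structure} in class I]
For a prime $\ell$, the fraction $f(\ell)$ has denominator $\ell$ in lowest terms, so the maximizing prime $p$ is unique. As $G$ is of class I, we have $f(p)>1/h$. Thus, with $k=\lceil (p-1)/h \rceil$, we have $p=h(k-1)+r$ and $2 \leq r \leq h-1$. A progression of size $k$ in $\Z_p$ has an $h$-fold sumset of size $p-r+1$. Its preimage in $G$ therefore has size $nf(p)$ and an $h$-fold sumset of size $n-(r-1)n/p$.

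It remains to show that every extremal set $A$ is such a preimage. With $B$ and $d$ as in Lemma \ref{period}, we have $nf(p) \leq |A| \leq nf(d)$. Lemma \ref{prime} then forces $d=p$, and so $|B|=k$. If $k \leq 2$, then $B$ is a progression, so let $k \geq 3$. For $x \notin hB$, the sets $x-B$ and $(h-1)B$ are disjoint, and hence
$$|(h-1)B| \leq p-k \leq (h-1)k-1.$$
Consequently, $|jB+B| \leq |jB|+k-1$ for some $1 \leq j \leq h-2$. Since $p-k \geq 2k-1>3$, Corollary \ref{direction} applies with $\mu=-1$ and shows that $B$ is a progression. (This last step is Vosper's Theorem \cite{Vos}.)
\end{proof}

\section{Reduction to cyclic groups}

In this section and the next, $G$ is of class II or III, and $A$ is an extremal subset of $G$ for which $hA$ is aperiodic. Then $A$ is aperiodic too. We set $k=|A|$, so that $n$ is $hk$ or $hk+1$.

We say that a proper subgroup $H$ of $G$ is {\em close} if $|A+H| \leq k+|H|$. We consider two cases: Proposition \ref{close} applies when there is a nontrivial close subgroup, and Proposition \ref{notclose} when there is none.

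\begin{proposition} \label{close}
Suppose that $G$ has a nontrivial close subgroup. Then some translate of $A$ is either a core of the form {\em (C2)}, or an extension of an extremal subset $A_0$ of a nontrivial proper subgroup, with $hA_0$ aperiodic.
\end{proposition}

\begin{proof}
Let $H$ be a close subgroup of maximum order $w$, let $m=n/w$ and $q=\lfloor m/h \rfloor$, and denote images in $G/H$ by bars. Either $m=hq$ and $k=qw$, or $m=hq+1$ and $k=qw+\lfloor w/h \rfloor$. Since $A$ is aperiodic,
$$qw \leq k<|A+H| \leq k+w<(q+2)w,$$
so $|\overline{A}|=q+1$. We call the elements of $(A+H) \setminus A$ {\em holes}. There are exactly $w$ holes if $m=hq$, and fewer than $w$ if $m=hq+1$. We also have
\begin{equation} \label{maximal}
|\overline{A}+L|>q+|L| \quad \mbox{for every nontrivial proper subgroup $L$ of $G/H$,}
\end{equation}
since otherwise the preimage of $L$ would be a larger close subgroup.

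Fix $x \notin hA$. By a {\em representation} we mean a way to write $\overline{x}$ as a sum of $h$ elements of $\overline{A}$. Since $|\overline{A}|>q$, there is at least one.

\bigskip

\noindent {\bf Claim 1:} After translating $A$ (and changing $x$ accordingly), the only representation, up to the order of its terms, is $\overline{x}+0+\cdots+0$. If $\overline{x} \neq 0$, then $m=hq$ and all holes lie in $H \cup (x+H)$.

\medskip

\noindent {\em Proof of Claim 1:} Let the cosets $C_1,\dots,C_h$ form a representation. For $i \neq j$ we have $|A \cap C_i|+|A \cap C_j| \leq w$; otherwise these two sets would add up to a full coset, giving $x \in hA$. As $w$ is odd, at least $h-1$ of the terms $C_i$ contain more than $w/2$ holes. Only one coset can contain that many holes, and we translate it to $H$. This proves the first assertion. If $\overline{x} \neq 0$, the same inequality shows that $H$ and $x+H$ together contain at least $w$ holes, which proves the second.

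\bigskip

\noindent {\bf Claim 2:} We have $\overline{A}=\{0,g,\dots,qg\}$ for a generator $g$ of $G/H$, and $\overline{x} \in \{0,g\}$.

\medskip

\noindent {\em Proof of Claim 2:} Let $B=\overline{A} \setminus \{0\}$. Set $T=B+(h-1)\overline{A}$ if $\overline{x}=0$, and $T=2B+(h-2)\overline{A}$ if $\overline{x} \neq 0$. Then $hB \subseteq T$, and $\overline{x} \notin T$ by Claim 1. As $|B|=q$, the set $B$ is extremal in $G/H$. By Lemma \ref{period}, the stabilizer $L$ of $T$ satisfies $B+L=B$, so $|\overline{A}+L| \leq q+|L|$, and $L$ is trivial by (\ref{maximal}).

We apply Kneser's Theorem to $B+\overline{A}$ and the remaining $h-2$ summands of $T$, and get
\begin{align*}
hq & \geq |T| \geq |B+\overline{A}|+(h-2)q && \mbox{if } \overline{x}=0,\\
hq-1 & \geq |T| \geq |B+\overline{A}|+(h-2)q-1 && \mbox{if } \overline{x} \neq 0.
\end{align*}
In both cases, $|B+\overline{A}| \leq 2q=|B|+|\overline{A}|-1$.

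It follows that $\lambda_{\overline{A}}(g) \leq 1$ for some $g \neq 0$. This is obvious for $q=1$. For $q \geq 2$, we use Corollary \ref{direction} with $\mu=-1$ and $X=B$: since $m$ is odd and at least $3q$, we have $2q \leq m-2$ and $m-q-1>3$, while (ii) is (\ref{maximal}).

Now $|\overline{A}+\langle g \rangle| \leq q+|\langle g \rangle|$, so $g$ generates $G/H$ by (\ref{maximal}), and $\overline{A}$ is a progression with difference $g$. By Claim 1, no representation has two nonzero terms. Since $h \geq 3$ and $\overline{x}=\overline{x}+g+(-g)$, the element $0$ must be an end of this progression, and we may take $\overline{A}=\{0,g,\dots,qg\}$. Since $jg=g+(j-1)g$, we cannot have $\overline{x}=jg$ with $2 \leq j \leq q$. This proves Claim 2.

\bigskip

Let $A_0=A \cap H$. Suppose that $\overline{x}=0$. Then $m=hq+1$, since otherwise $qg+\cdots+qg$ would be a representation. As $x \in H \setminus hA_0$, we have $|A_0| \leq \lfloor w/h \rfloor$. Comparing this with $k=qw+\lfloor w/h \rfloor$, we see that $A_0$ is extremal in $H$ and that $A$ contains the other $q$ cosets entirely. So $A$ is an extension of $A_0$, and $hA_0$ is aperiodic by (\ref{ext}).

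Suppose that $\overline{x}=g$, and let $A_1=A \cap (x+H)$. By Claim 1, $|A_0|+|A_1|=w$. Since $x-A_1$ and $(h-1)A_0$ are disjoint subsets of $H$, we get $|2A_0| \leq |(h-1)A_0| \leq |A_0|$. Thus $A_0$ is a coset of a subgroup $L \leq H$, and after a translation by an element of $H$ we have $A_0=L$. Then $A_1=(x+H) \setminus (x+L)$, so $A+L=A$, and $L$ is trivial. Hence $A$ is the core (C2) given by the subgroup $H$ and the element $y=x$.
\end{proof}

The idea of cutting $A$ into a few progressions with a common difference, which we use next, also plays a central role in \cite{BP}. There the difference comes from two elements missed by $hA$; Corollary \ref{direction} supplies one even when only one element is missed.

\begin{proposition} \label{notclose}
Suppose that $k \geq 3$ and that $G$ has no nontrivial close subgroup. Then $G$ can be identified with $\Z_n$ so that one of the following holds:
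\begin{enumerate}
\item $A$ is an interval;
\item $A$ consists of two maximal intervals, and $|jA| \leq jk+1$ for $1 \leq j \leq h$;
\item $A$ consists of three maximal intervals, $h=3$, $n=3k+1 \geq 19$, and $|2A|=2k+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $g \neq 0$ for which $\lambda=\lambda_A(g)$ is minimal. For $1 \leq j \leq h-2$, let $\varepsilon_j=|(j+1)A|-|jA|-k$. Since $hA \neq G$, we have $|(h-1)A| \leq n-k$, and so
\begin{equation} \label{eps}
\varepsilon_1+\cdots+\varepsilon_{h-2} \leq n-hk \leq 1.
\end{equation}
For $Y=A$ and $\mu \in \{-1,0\}$, condition (ii) of Corollary \ref{direction} holds by assumption, and (iii) holds since $n-k \geq 2k$. Taking $X=jA$, we find that $\varepsilon_j \leq \mu$ implies $\lambda \leq \mu+2$.

Therefore, if $\lambda \geq 2$, then all $\varepsilon_j$ are nonnegative, and (\ref{eps}) gives $|jA| \leq jk+1$ for $j \leq h-1$. The same bound is trivial for $j=h$.

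If $\lambda \geq 3$, then all $\varepsilon_j$ are positive, so $h=3$, $n=3k+1$, and $|2A|=2k+1$. In this case Corollary \ref{direction} applies with $\mu=1$. Indeed, (iii) holds as $n-k=2k+1$; and if $|A+H|=k+|H|+1$, then the odd number $|H|$ divides both $k+1$ and $3k+1$, so $H$ is trivial. Thus $\lambda=3$. Here $k$ is even, and $k \neq 4$: a $4$-set with $|2A|=9$ has a repeated nonzero difference, which would give $\lambda \leq 2$. Hence $n \geq 19$.

It remains to show that $K=\langle g \rangle$ equals $G$. Assume that it does not. Let $H$ be any proper subgroup that contains $K$, let $m$ be its index, and let $q=\lfloor m/h \rfloor$. Since $|A+H|>k+|H| \geq (q+1)|H|$, the set $A$ meets $t \geq q+2$ cosets of $H$. Moreover, $q+2>\lambda$, because $q \geq 1$ always, and $m \geq 7$ and $h=3$ when $\lambda=3$.

Taking $H=K$, we see that the union $F$ of the $K$-cosets contained in $A$ is nonempty. Now take $H$ to be the stabilizer of $F+(h-1)A$; it contains $K$, and it is proper since $hA \neq G$. The set $F$ meets at least $t-3$ cosets of $H$, so Kneser's Theorem in $G/H$ yields
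$$hq \geq m-1 \geq (t-3)+(h-1)(t-1) \geq hq+h-2,$$
a contradiction.
\end{proof}

\section{Cyclic groups}

We keep the assumptions of Section 4, and show that in each case of Proposition \ref{notclose} the set $A$ is a translate of a core. This is clear in case (1). We start with sets of size three.

\begin{lemma} \label{three elements}
In case {\em (2)} of Proposition \ref{notclose}, if $k=3$, then $A$ is a translate of a core.
\end{lemma}

\begin{proof}
We may assume that $A=\{0,1,s\}$. If $h=3$, then $n=9$. For $s \in \{2,5,8\}$, the set $A$ is a progression whose difference is a unit. For $s \in \{3,4,6,7\}$, one of $\pm A$ and $\pm 2 \cdot A$ is a translate of $\{0,2,3\}$, which is of the form (C2).

If $h \geq 4$, then $n$ is relatively prime to $6$, so $n=3h+1$. Since $|4A| \leq 13$, two of the $15$ formal $4$-term sums coincide. Cancelling common terms, we may write $A=\{a,b,c\}$ with $(u+v)a=ub+vc$, where $u \geq v \geq 0$ and $1 \leq u+v \leq 4$. We can divide by $\gcd(u,v)$, and so may assume that $v=1$ and $1 \leq u \leq 3$. Then $c-b=(u+1)(a-b)$, and $a-b$ is a unit since $1 \in A-A$. Up to translation and automorphism, $A$ is thus $\{0,1,2\}$, $\{0,2,3\}$, or $\{0,1,4\}$. The first two are (C1) and (C3). The $4$-fold sumset of the third consists of $14$ integers in $[0,16]$, so $|4A| \leq 13$ forces $n=13$ and $h=4$, which is (C5).
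\end{proof}

For $k \geq 4$, we say that $A$ is {\em short} if $c \cdot A$ lies in an interval of size $k+2$ for some unit $c$ of $\Z_n$.

\begin{lemma} \label{short}
If $k \geq 4$ and $A$ is short, then $A$ is a translate of a core.
\end{lemma}

\begin{proof}
We may regard $A$ as a set of integers with minimum $0$ and maximum $D \leq k+1$; in this proof sumsets are taken in $\Z$. If $D=k-1$, we have (C1). If $D=k$ and the missing element is $1$ or $k-1$, then up to reflection we have (C3), or (C2) with trivial $L$. For any other missing element we get $2A=[0,2k]$, so $hA=[0,hk]$ covers $\Z_n$, which is not the case.

Let $D=k+1$. For $4 \leq z \leq D$, the set $A$ contains more than half of $[0,z]$, so $z \in 2A$. By symmetry, $[4,2D-4] \subseteq 2A$. This interval has at least three elements, and consecutive elements of $A$ differ by at most $3$, so $[4,hD-4] \subseteq hA$. Note also that $A \subseteq hA$, and that $[0,3] \subseteq hA$ if $1 \in A$; the corresponding statements hold at the other end.

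If the two missing elements are $\{1,k\}$, $\{1,3\}$, or $\{k-2,k\}$, then $hA$ contains $[2,hD-2]$, $[4,hD]$, or $[0,hD-4]$, respectively. Each of these has $hk+h-3$ elements, so $h=3$ and $n=3k+1$, and up to reflection we have (C4). Otherwise, after a reflection, $A$ contains $1$ and at least one of $k$ and $k-2$. Then $hA$ contains $[0,hD-3]$, which has $hk+h-2 \geq n$ elements, a contradiction.
\end{proof}

\begin{lemma} \label{two intervals}
In case {\em (2)} of Proposition \ref{notclose}, if $k \geq 4$, then $A$ is short.
\end{lemma}

\begin{proof}
Let the two intervals have sizes $l_1 \geq l_2$, and let the gaps between them have sizes $t$ and $t+\delta$ with $\delta \geq 0$. Then $n=k+2t+\delta \geq 3k$, and so $t+\delta \geq k$. If $t \leq 2$ we are done, so let $t \geq 3$. We may assume that $A=I \cup J$, where $I=[0,l_1-1]$, $J=[s,s+l_2-1]$, and $s=l_1+t$. Then $2A$ is the union of
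$$2I=[0,2l_1-2], \quad I+J=[s,s+k-2], \quad 2J=[l_1-l_2-\delta, \, k-2-\delta].$$
Their sizes add to $3k-3$. Writing $z^+=\max\{z,0\}$ and using $s+k-2<n$, we see that $I+J$ shares at most $(l_1-1-t)^+$ elements with $2I$, and at most $(l_2-1-t)^+$ elements with $2J$.

Suppose first that $\delta \leq k-1$. Then $2I \cup 2J$ is an interval of size
$$u=\max\{2l_1-1, \, k-1+\delta\},$$
and it contains $2 \cdot A$. Also $t>k/2 \geq l_2$, so $I+J$ is disjoint from $2J$. If $t<l_1-1$, then from $u \geq l_1-1+(k+\delta)/2$ we would get
$$|2A| \geq u+l_2+t \geq k-1+n/2>2k+1,$$
since $n$ is odd and $n \geq 3k \geq 2k+4$. So $t \geq l_1-1$, and $2k+1 \geq |2A|=u+k-1$. Thus $u \leq k+2$, and $A$ is short.

Now suppose that $\delta \geq k$. Then $2I$ and $2J$ are disjoint, so
$$|2A| \geq 3k-3-(l_1-4)^+-(l_2-4)^+.$$
For $k \geq 5$ this is at least $2k+2$. Hence $k=4$, and $n=4h+1$. As $n$ is odd, we have $\delta \geq 5$ and $n \geq 15$; so $h \geq 4$, and $3$ is a unit.

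If $l_1=3$, then $s \geq 6$ and $2s \leq n-3$. The subset $[0,6] \cup [s,s+4] \cup [2s,2s+2]$ of $3A$ then has at least $14$ elements, contradicting $|3A| \leq 13$. If $l_1=2$, then $s \geq 5$ and $2s \leq n-5$. Now $3A$ is the union of the intervals $[is,is+3]$ for $0 \leq i \leq 3$, and only the first and the last of these can meet. They must share at least three elements, so $3s \in \{-1,0,1\}$, and $3 \cdot A \subseteq [-1,4]$.
\end{proof}

The last case, which occurs only for $h=3$, takes the most work.

\begin{lemma} \label{three intervals}
In case {\em (3)} of Proposition \ref{notclose}, $A$ is short.
\end{lemma}

\begin{proof}
Since $3$ is a unit, we may translate $A$ so that $0 \notin 3A$. Then $|2A|=n-k$ gives $2A=\Z_n \setminus (-A)$. If $z$ is the left end of one of the intervals of $A$, then $z-1 \notin A$, so $z+z'+z''=1$ for some $z',z'' \in A$. As $0 \notin 3A$, both $z'$ and $z''$ are left ends too. In the same way, each right end is one of three right ends with sum $-1$.

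We replace each maximal interval $[u,v]$ of $A$ by the open arc $(3u-1,3v+1)$ of the circle $\mathbb{R}/3n\Z$, and let $W$ be the union of the three arcs. Their closures are disjoint, and we have the following properties.
\begin{itemize}
\item[(W1)] No three points of $W$, distinct or not, add to $0$.
\item[(W2)] Each left endpoint is one of three left endpoints, distinct or not, that add to $0$; the same holds for right endpoints.
\item[(W3)] The left endpoints are integers that are congruent to each other mod $3$. The lengths of the arcs are congruent to $2$ mod $3$, and their sum is $\Lambda=n-4$.
\end{itemize}
Note that $\Lambda>3n/4$, since $n \geq 19$. These properties are preserved by $z \mapsto -z$ and $z \mapsto z+n$, and we use these symmetries freely. If $W$ lies in an arc of length $n+4=3(k+2)-1$, then $A$ lies in an interval of size $k+2$, and we are done.

By (W1), $W$ avoids $0$, $n$, and $2n$, so each arc lies in one of the three thirds determined by these points. We are done if all arcs lie in the same third, which leaves two cases.

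\bigskip

\noindent {\bf Case 1:} Exactly two of the thirds meet $W$.

\medskip

We may assume that the arcs are $(a_1,b_1)$, $(a_2,b_2)$, and $(-b,-a)$, where
$$0 \leq a_1<b_1<a_2<b_2 \leq n \quad \mbox{and} \quad 0 \leq a<b \leq n.$$
Thus $\Lambda=b_1+b_2+b-a_1-a_2-a$. By (W2), for $i=1,2$ we have
\begin{equation} \label{ends}
a_i \in \{0, \, 2b, \, b-a_1, \, b-a_2\} \quad \mbox{and} \quad b_i \in \{n, \, 2a, \, a-b_1, \, a-b_2\}.
\end{equation}
By (W1), $(2a,2b)$ is disjoint from $(a_2,b_2)$, so $b_2 \leq 2a$ or $a_2 \geq 2b$.

Suppose that $b_2 \leq 2a$. Then (\ref{ends}) gives $b_1 \leq a/2$ and $a_2 \geq b/2$. By (W1), either $b_1+b_2 \leq a$ or $a_1+a_2 \geq b$. In the first case $\Lambda \leq b-a_2 \leq n/2$, and in the second $\Lambda \leq b_2-a/2 \leq 3b_2/4 \leq 3n/4$. Both are impossible.

So $a_2 \geq 2b$, and (\ref{ends}) gives $a_2=2b$, $b_2=n$, and $b_1 \leq 2a$. Therefore
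$$n-4=\Lambda \leq n-a_1-(b-a).$$
By (W3), both $b-a$ and $a_1 \equiv a_2 \equiv n-2$ are congruent to $2$ mod $3$, so $a_1=b-a=2$. Since $0<a_1<a_2=2b$, (\ref{ends}) leaves only $a_1=b-a_1$. Hence $b=4$ and $W \subseteq (-4,n)$, as needed.

\bigskip

\noindent {\bf Case 2:} All three thirds meet $W$.

\medskip

Write the arcs as $in+(a_i,b_i)$ with $i \in \Z_3$ and $0 \leq a_i<b_i \leq n$. By (W1), each index $i$ is of exactly one of the following kinds:
\begin{itemize}
\item {\em low}: $b_i+2b_{i+1} \leq n$;
\item {\em middle}: $a_i+2a_{i+1} \geq n$ and $2b_i+b_{i+1} \leq 2n$;
\item {\em high}: $2a_i+a_{i+1} \geq 2n$.
\end{itemize}
Consider the inequalities that correspond to the kinds of the three indices. Property (W2) says that each $a_i \neq 0$, and each $b_i \neq n$, appears in one of them that holds with equality. Note also that if $i$ is low, then $b_{i+1}<n/2$, so
\begin{equation} \label{slack}
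2b_{i+1}+b_{i+2}<2n;
\end{equation}
in particular, $i+1$ is not high. Reflection exchanges low and high indices, and rotation permutes the indices cyclically, so there are four possibilities to examine.

\medskip

{\em (a) The indices $0$ and $1$ are low.} If $2$ were low as well, then $a_0=a_1=a_2=0$, contradicting (W3). So $2$ is middle, and $a_0>0$. By (W2) and (\ref{slack}),
$$a_1=0, \quad a_2+2a_0=n, \quad b_0+2b_1=n, \quad b_1+2b_2=n.$$
These give $\Lambda=n-(3b_1+a_2)/2$. But $b_1$ is odd by the last equation, and is congruent to $2$ mod $3$ by (W3). So $b_1 \geq 5$ and $\Lambda<n-4$, a contradiction.

\medskip

{\em (b) The index $0$ is low, and $1$ and $2$ are middle.} Then
\begin{align*}
b_0+b_1+b_2 & = (b_0+2b_1)/2+(2b_2+b_0)/2 \leq 3n/2,\\
a_0+a_1+a_2 & \geq (a_2+2a_0)/2+(a_1+2a_2)/4 \geq 3n/4.
\end{align*}
So $\Lambda \leq 3n/4$, a contradiction.

\medskip

{\em (c) The indices $0$, $1$, and $2$ are low, middle, and high, respectively.} Then $a_0>0$ and $a_2>n/2$, so $a_1+2a_2>n$. By (W2) and (\ref{slack}),
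$$a_1=0, \quad b_2=n, \quad b_0+2b_1=n, \quad 2a_2+a_0=2n.$$
These give $\Lambda=a_2-b_1$. Thus $W$ lies in the arc $(a_2-n, \, n+b_1)$, whose length is $2n-\Lambda=n+4$.

\medskip

{\em (d) All indices are middle.} Adding the inequalities gives $\sum a_i \geq n$ and $\sum b_i \leq 2n$. By (W3), both sums are divisible by $3$, so $\sum a_i \geq n+2$ and $\sum b_i \leq 2n-2$. Since $\Lambda=n-4$, both are equalities. All $a_i$ are positive, so by (W2) two of the three numbers $a_i+2a_{i+1}$ equal $n$, and the third must then be $n+6$. Solving this system, we get
$$\{a_0,a_1,a_2\}=\{k-1, \, k+1, \, k+3\}.$$
By symmetry, the numbers $n-b_i$ take the same three values. Hence $W$, reduced mod $n$, lies in $(k-1,2k+2)$. Therefore $3 \cdot A \subseteq [k,2k+1]$, and $A$ is short.
\end{proof}

\section{Groups of classes II and III}

We can now complete the proofs of our two theorems.

\begin{proposition} \label{aperiodic}
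Suppose that $G$ is of class II or III. If $A$ is an extremal subset of $G$ and $hA$ is aperiodic, then $A$ is a translate of a tower in $G$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $|A| \leq 2$, then $n \leq 2h+1<h^2$, so $n$ is prime and $A$ is a translate of a core (C1). Let $|A| \geq 3$. If there is no nontrivial close subgroup, then $A$ is a translate of a core by Proposition \ref{notclose} and Lemmas \ref{three elements}--\ref{three intervals}. Otherwise, by Proposition \ref{close}, a translate of $A$ is a core or an extension of a set $A_0$ to which the inductive hypothesis applies. Translating $A_0$ within its subgroup translates its extension by the same element, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure} in classes II and III]
The sets listed are extremal by Lemma \ref{towers} and Proposition \ref{max}. Conversely, let $A$ be extremal, and take $H$, $d$, and $B$ as in Lemma \ref{period}. By Proposition \ref{aperiodic}, $B$ is a translate of a tower in $G/H$. In class II we have $n/h=|B| \cdot n/d$, so $h$ divides $d$. In class III, $|H|$ divides both $n$ and $(n-1)/h$, so $H$ is trivial.
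\end{proof}

\begin{proof}[Proof of Theorem \ref{sizes} in classes II and III]
The sizes of the extremal sets are given by Proposition \ref{max}.

Let $G$ be of class II, and let $A$ be the preimage of a tower in a quotient of order $d$ with $h|d$. The subgroup $K$ of its core has index congruent to $1$ mod $h$. So $\nu_h(|K|)=\nu_h(d) \geq 1$, and the core is of the form (C1) or (C2). In the first case $K$ is cyclic, so $\nu_h(d) \leq \nu_h(\kappa)$, and $|hA|=n-(h-1)n/d$ by Lemma \ref{towers}. In the second case $d>h$ and $|hA|=n-n/d$.

All these values occur. If $d|n$ and $1 \leq \nu_h(d) \leq \nu_h(\kappa)$, then $G$ has a quotient of order $d$ whose Sylow $h$-subgroup is cyclic. The index of this subgroup is a product of primes congruent to $1$ mod $h$, so a core (C1) in it extends to a tower in the quotient. If $d|n$, $h|d$, and $d \neq h$, then any quotient of order $d$ has a subgroup $L$ of index $h$, and hence a core (C2) with $q=1$.

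Finally, let $G$ be of class III. Here every core in a subgroup extends to a tower in $G$. A core (C1) always exists, and it yields $|hA|=n-h$. The other possible cores are (C3), (C4), and (C5). Each of them yields $|hA|=n-1$ and requires a cyclic subgroup of order at least $3h+1$, and (C3) exists whenever there is such a subgroup. Since $\kappa$ is congruent to $1$ mod $h$, this happens exactly when $\kappa \notin \{h+1,2h+1\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baj} B. Bajnok, The $h$-critical number of finite abelian groups. {\em Unif. Distrib. Theory} {\bf 10} (2015), no. 2, 93--115.

\bibitem{Walk} B. Bajnok, A walk through some newer parts of additive combinatorics. arXiv:2211.01893 (2022).

\bibitem{BP} B. Bajnok and P. P. Pach, On sumsets of nonbases of maximum size. arXiv:2211.13678 (2022).

\bibitem{BPR} R. Balasubramanian, G. Prakash, and D. S. Ramana, Sum-free subsets of finite abelian groups of type III. {\em European J. Combin.} {\bf 58} (2016), 181--202.

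\bibitem{Gry} D. J. Grynkiewicz, Iterated sumsets and subsequence sums. {\em J. Combin. Theory Ser. A} {\bf 160} (2018), 136--167; arXiv:1709.09285.

\bibitem{HSZp} Y. O. Hamidoune, O. Serra, and G. Z\'emor, On the critical pair theory in $\Z/p\Z$. {\em Acta Arith.} {\bf 121} (2006), 99--115.

\bibitem{HSZ} Y. O. Hamidoune, O. Serra, and G. Z\'emor, On the critical pair theory in abelian groups: beyond Chowla's theorem. {\em Combinatorica} {\bf 28} (2008), 441--467; arXiv:math/0603478.

\bibitem{Kem} J. H. B. Kemperman, On small sumsets in an abelian group. {\em Acta Math.} {\bf 103} (1960), 63--88.

\bibitem{Kne} M. Kneser, Absch\"atzung der asymptotischen Dichte von Summenmengen. {\em Math. Z.} {\bf 58} (1953), 459--484.

\bibitem{Nat} M. B. Nathanson, {\em Additive Number Theory: Inverse Problems and the Geometry of Sumsets}. Graduate Texts in Mathematics 165, Springer, New York, 1996.

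\bibitem{Vos} A. G. Vosper, The critical pairs of subsets of a group of prime order. {\em J. London Math. Soc.} {\bf 31} (1956), 200--205.

\end{thebibliography}

\end{document}
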